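\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Reduction}
\newtheorem{transformation}{Instance Transformation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Tok}{\operatorname{Tok}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calW}{\mathcal W}
\newcommand{\E}{\mathbb E}

\title{Tokenization: Hardness Under Vocabulary Augmentation\\ and Polylogarithmic Bicriteria Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

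\begin{document}
\maketitle

\begin{abstract}
In \emph{Binary Tokenization}, one chooses $K$ substrings of a binary corpus so that the documents split into as few tokens as possible. Let $n$ be the length of the corpus and $M$ the length of its longest document. The problem was recently shown to be NP-hard to approximate within $n^{1-\varepsilon}$. We prove that it remains so when the algorithm may choose $\alpha K$ substrings, for every constant $\alpha$, and is compared with the optimum for $K$. Over unrestricted alphabets and for every large fixed $M$, the ratio $M^{1-\varepsilon}$ is NP-hard even with $\Omega_\varepsilon(\sqrt{\log M})\,K$ substrings. Both results use the 2026 proof of the Unique Games Conjecture.

In the other direction, a deterministic polynomial-time algorithm chooses $O(K\log^2M)$ substrings and comes within a factor $O(\log M)$ of the optimal token count. The previous bicriteria guarantee was $O(\sqrt M\log n)$ in both criteria. For a storage budget $B$, we improve both factors from $O(\log n\log B)$ to $O(\log M)$.
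\end{abstract}

\tableofcontents

\section{Introduction}

A language model reads text as a sequence of tokens from a fixed vocabulary, and its running cost grows with the length of that sequence. Adding words to the vocabulary shortens the sequence but enlarges the model. Vocabulary selection is the resulting optimization problem: given a corpus and a budget $K$, find $K$ words that minimize the number of tokens. The budget is usually a design choice and can be exceeded at some cost. It is therefore natural to ask how much extra vocabulary an efficient algorithm needs in order to compete with the best vocabulary of size $K$.

Whittington, Bachmann and Pimentel~\cite{WBP} proved the problem NP-complete, and Kastreva et al.~\cite{KWKP1} proved it APX-hard over the binary alphabet. Three concurrent papers, by Bastan, He, Pavan and Vinodchandran~\cite{BHPV}, Ion et al.~\cite{IMMP} and Kastreva et al.~\cite{KWKP2}, then ruled out the ratio $n^{1-\varepsilon}$, where $n$ is the corpus length. All three pass through the rank of a finite set of words~\cite{Ner}. They distinguish rank at most $K$ from rank at least $K+1$, so their theorems concern algorithms that respect the budget exactly. For such algorithms the ratio $O(n/\log n)$ is achievable~\cite{IMMP}. Bastan et al.\ also considered $(\alpha,\beta)$-bicriteria algorithms, which use $\alpha K$ words and at most $\beta$ times the optimal number of tokens. They achieved $\alpha=\beta=O(\sqrt M\log n)$, where $M$ is the maximum document length. These results leave room for an $(O(1),O(1))$ algorithm, and also for a lower bound polynomial in $M$.

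We exclude both possibilities. Fix $\varepsilon\in(0,1)$, and assume $\mathsf P\ne\mathsf{NP}$ for the first two results.
\begin{enumerate}
\item For every constant $\alpha\ge1$, Binary Tokenization has no polynomial-time $(\alpha,n^{1-\varepsilon})$-bicriteria algorithm (Theorem~\ref{thm:main}). The case $\alpha=1$ is the main theorem of~\cite{BHPV}.
\item Over unrestricted alphabets, there is no polynomial-time $(\kappa\sqrt{\log M},M^{1-\varepsilon})$-bicriteria algorithm, for a constant $\kappa=\kappa(\varepsilon)>0$ and every large fixed $M$ (Theorem~\ref{thm:largealph}).
\item Over every alphabet, there is a deterministic polynomial-time $(O(\log^2M),O(\log M))$-bicriteria algorithm (Theorem~\ref{thm:alg}). Under a storage budget both factors are $O(\log M)$ (Theorem~\ref{thm:storage}).
\end{enumerate}
Over unrestricted alphabets, then, the augmentation at which the token ratio falls from nearly $M$ to $O(\log M)$ is $(\log M)^{\Theta(1)}$. We do not determine the exponent, which lies between $1/2$ and $2$. For the binary alphabet we exclude every constant $\alpha$, but no explicit growing function. The lower bounds are reductions from Unique Games, and they yield NP-hardness through the recent proof of Khot's conjecture~\cite{Khot} by OpenAI~\cite{UG}. Without that preprint, they hold under the conjecture. The algorithms do not depend on it.

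For hardness, we turn an acyclic digraph into nested strings, so that choosing a token corresponds to deleting a node and the token count is exponential in the longest remaining path. The starting point is Svensson's theorem on DAG Vertex Deletion~\cite{Sve}. The layered graph that we use appears in~\cite{Sve,DHV}, and the binary code is that of~\cite{BHPV}. The test behind the second result follows Svensson~\cite{Sve} and Lee~\cite{Lee}. A different bounded-degree version of Svensson's theorem, with polynomial depth, is in~\cite{BLZ}.

The algorithm first fixes a parse tree for each document, by a variant of Je\.z's recompression~\cite{Jez}, and then selects tree nodes with a linear program. Pausing some symbols during recompression is an idea of Kociumaka et al.~\cite{KRRW}. We pause a run for a time determined by its exponent. Linear programs for tokenization appear in~\cite{TWS}, and over fixed split trees in~\cite{ToaST}, with heuristic rounding. Our trees are chosen so that restricting to them provably loses little, and we round by the threshold rule of Hochbaum~\cite{Hoc}.

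\section{Preliminaries and model definitions}

\subsection{Binary Tokenization}

A corpus $\calD=(s_1,\dots,s_d)$ is an explicit list of nonempty words, called documents, over an alphabet $\Sigma$. Put $n=\sum_i|s_i|$ and $M=\max_i|s_i|$. Let $\calW$ be the set of substrings of documents that have length at least two. For a vocabulary $V\subseteq\calW$, let $\Tok(s,V)$ be the least number of words of $V\cup\Sigma$ whose concatenation is $s$, and let $T(\calD,V)=\sum_i\Tok(s_i,V)$. This quantity is at least $d$ and is computable in polynomial time by dynamic programming. Logarithms are in base two, and $[L]=\{1,\dots,L\}$.

\begin{definition}[Tokenization]
Given $\calD$ and $K$, minimize $T(\calD,V)$ subject to $|V|\le K$. The minimum is denoted $\OPT_K$. \emph{Binary Tokenization} is the case $\Sigma=\{0,1\}$.
\end{definition}

\begin{definition}[Tokenization with a storage budget]
Given $\calD$ and $B$, minimize $T(\calD,V)$ subject to $c(V):=\sum_{w\in V}|w|\le B$. The minimum is denoted $\OPT^{\rm st}_B$.
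\end{definition}

An \emph{$(\alpha,\beta)$-bicriteria algorithm} outputs $V$ with $|V|\le\alpha K$ and $T(\calD,V)\le\beta\OPT_K$. In the storage model the requirements are $c(V)\le\alpha B$ and $T(\calD,V)\le\beta\OPT^{\rm st}_B$.

\subsection{Relevant definitions for the hardness proof}

\begin{definition}[Depth]
Let $Z$ be a set of nodes of an acyclic digraph. The \emph{depth} $h_Z(x)$ is the largest number of nodes on a directed path that starts at $x$ and avoids $Z$. For $x\in Z$ it is $0$.
\end{definition}

Svensson proved the following under the Unique Games Conjecture~\cite[Theorem~1.1]{Sve}, and~\cite{UG} supplies that hypothesis.

\begin{theorem}[DAG Vertex Deletion]\label{thm:dvd}
Fix an integer $k\ge2$ and $0<\zeta\le1/k$. Given an acyclic digraph $H$ with $N$ vertices, it is NP-hard to distinguish:
\begin{itemize}
\item \textbf{YES:} deleting some set of at most $2N/k$ vertices leaves no path with $k$ vertices.
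\item \textbf{NO:} every set of at least $\zeta N$ vertices contains a path with at least $N^{1-\zeta}$ vertices.
\end{itemize}
\end{theorem}

Instances of bounded size can be solved by brute force, so we may assume that $N$ exceeds any given constant.

\section{Binary Tokenization}

\subsection{Hardness of approximation}

The proof has two steps. First we pass to a graph with a constant number $L$ of layers. In the YES case, a few deletions make its depth a small fraction of $L$. In the NO case, many more deletions leave its depth close to $L$. Then we convert depth into token count.

\begin{reduction}[Layering]\label{red:layer}
Let $H$ be a digraph with $N$ vertices and out-degrees at most $D$, where $D\ge1$. The graph $G=H^{[L]}$ has a node $(v,i)$ for each vertex $v$ and each layer $i\in[L]$. It has an arc $(u,i)\to(v,j)$ whenever $u\to v$ is an arc of $H$ and $j<i$. Thus $G$ is acyclic, has $NL$ nodes, and has out-degrees at most $DL$.
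\end{reduction}

\begin{lemma}[Depth gap]\label{lem:gap}
Fix $\delta\in(0,1)$ and integers $k\ge2$ and $L\ge1$. For $G=H^{[L]}$ it is NP-hard to distinguish:
\begin{itemize}
\item \textbf{YES:} some set $Y$ of at most $2NL/k$ nodes has $h_Y(x)\le k$ for all $x$.
\item \textbf{NO:} for every set $Z$ of at most $\delta NL/2$ nodes, some $x$ has $h_Z(x)\ge(1-\delta)L$.
\end{itemize}
\end{lemma}

Appendix~\ref{app:gap} contains the proof.

\begin{transformation}[Layered graph to corpus]\label{tr:corpus}
Fix an integer $Q\ge1$ and put $\Lambda=3DLQ$. Give each node $x$ of $G$ its own letter $\#_x$. If the out-neighbors of $x$ are $y_1,\dots,y_r$, define
\[
s_x=\#_x\,(s_{y_1}\#_x)^Q\,(s_{y_2}\#_x)^Q\cdots(s_{y_r}\#_x)^Q .
\]
In particular, $s_x=\#_x$ when $r=0$. The corpus $\calD_G$ consists of the $NL$ words $s_x$.

For the binary version, give the nodes distinct identifiers of $b=\lceil\log(NL)\rceil$ bits. The letter with identifier $z_1\cdots z_b$ is replaced by the codeword $110z_10z_20\cdots z_b0$, of length $\ell=2b+3$. Append zeros to the encoding of $s_x$ to obtain a word $\hat s_x$ of length exactly $\ell\Lambda^L$. The corpus $\hat\calD_G$ consists of the words $\hat s_x$. They are distinct, since they begin with different codewords.
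\end{transformation}

Part (a) of the next proposition shows that the padding is well defined.

\begin{proposition}\label{prop:transfer}
Instance Transformation~\ref{tr:corpus} has the following properties. Write $\hat M=\ell\Lambda^L$.
\begin{enumerate}
\item[(a)] $|s_x|\le\Lambda^L$ for every $x$.
\item[(b)] For every node set $Y$ there are vocabularies $V$ and $\hat V$, with $|V|\le|Y|$ and $|\hat V|\le|Y|+\log\hat M$, such that for all $x$,
\[
\Tok(s_x,V)\le\Lambda^{h_Y(x)},\qquad \Tok(\hat s_x,\hat V)\le\ell\Lambda^{h_Y(x)}+\log\hat M+1 .
\]
\item[(c)] For every vocabulary $V$ for $\calD_G$ there is a node set $Z$ with $|Z|\le|V|$ such that $\Tok(s_x,V)\ge Q^{h_Z(x)-1}$ for all $x$. The same holds for $\hat\calD_G$, with $\hat s_x$ in place of $s_x$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:transfer}. Part (c) loses nothing in the size of the vocabulary, so the gap in the number of deletions carries over to tokenization.

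\begin{theorem}[Hardness of bicriteria approximation]\label{thm:main}
Fix $\alpha\ge1$ and $\varepsilon\in(0,1)$. If $\mathsf P\ne\mathsf{NP}$, no polynomial-time algorithm for Binary Tokenization always outputs a vocabulary $V$ with
\[
|V|\le\alpha K\qquad\text{and}\qquad T(\calD,V)\le n^{1-\varepsilon}\OPT_K .
\]
The statement remains true for corpora of distinct documents of equal length.
\end{theorem}

\begin{proof}
Choose the constants
\[
\delta=1/\lceil8/\varepsilon\rceil,\qquad k=\lceil6\alpha/\delta\rceil,\qquad L=2k/\delta .
\]
Given an instance of Lemma~\ref{lem:gap}, build $\hat\calD_G$ with $D=N$ and $Q=N^{2/\delta}$, and set $K=3NL/k$. This takes polynomial time. Both $\ell$ and $\log\hat M$ are $O(\log N)$, and $Q^\delta=N^2$. For large $N$ we therefore have
\[
\Lambda\le Q^{1+\delta},\qquad NL(\ell+\log\hat M+1)\le Q^\delta,\qquad \log\hat M\le NL/k .
\]
In particular, $n=NL\ell\Lambda^L\le Q^{(1+2\delta)L}$. Suppose that the algorithm exists, and let $V$ be its output.

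In the YES case, the vocabulary of Proposition~\ref{prop:transfer}(b) has at most $K$ words. Hence
\[
\OPT_K\le Q^\delta\Lambda^k\le Q^{\delta+(1+\delta)k}\le Q^{2k}=Q^{\delta L}.
\]
Since $\varepsilon\ge8\delta$, we have
\begin{equation}\label{eq:exp}
(1-\varepsilon)(1+2\delta)+\delta\le1-\varepsilon+3\delta<1-2\delta .
\end{equation}
It follows that $T(\hat\calD_G,V)\le n^{1-\varepsilon}\OPT_K<Q^{(1-2\delta)L}$.

In the NO case, $|V|\le3\alpha NL/k\le\delta NL/2$. Proposition~\ref{prop:transfer}(c) gives
\[
T(\hat\calD_G,V)\ge Q^{(1-\delta)L-1}\ge Q^{(1-2\delta)L}.
\]
Comparing $T(\hat\calD_G,V)$ with $Q^{(1-2\delta)L}$ thus decides an NP-hard problem in polynomial time.
\end{proof}

The document length is at most $(3DLQ)^L$. To express the lower bound in terms of $M$, we therefore need a depth gap with an explicit bound on $D$.

\begin{lemma}[Depth gap with bounded degree]\label{lem:bounded}
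Let $1/\delta\ge2$ be an integer. There is $C=C(\delta)$ with the following property. Fix $k\ge2$ and $L=2k/\delta$. For digraphs $H$ with out-degrees at most $2^{Ck}$ and $G=H^{[L]}$, it is NP-hard to distinguish:
\begin{itemize}
\item \textbf{YES:} some set $Y$ of at most $3NL/k$ nodes has $h_Y(x)\le k$ for all $x$.
\item \textbf{NO:} for every set $Z$ of at most $\delta NL/8$ nodes, at least $N/8$ nodes $x$ have $h_Z(x)\ge(1-\delta)L$.
\end{itemize}
\end{lemma}

We prove this lemma in Appendix~\ref{app:bounded}.

\begin{theorem}[Growing augmentation]\label{thm:largealph}
For every $\varepsilon\in(0,1)$ there is $\kappa>0$ such that the following holds for every sufficiently large fixed $M$. If $\mathsf P\ne\mathsf{NP}$, there is no polynomial-time $(\kappa\sqrt{\log M},M^{1-\varepsilon})$-bicriteria algorithm for corpora over an unrestricted alphabet whose documents have length at most $M$.
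\end{theorem}

\begin{proof}
Let $\delta=1/\lceil8/\varepsilon\rceil$. For a small constant $\kappa_1>0$, put
\[
k=\lfloor\kappa_1\sqrt{\log M}\rfloor,\qquad L=2k/\delta,\qquad D=2^{Ck},\qquad Q=\lfloor M^{1/((1+\delta)L)}\rfloor .
\]
Then $\log Q\ge\delta k/(4\kappa_1^2)-1$. If $\kappa_1$ is small in terms of $\delta$ and $M$ is large, this gives $Q^\delta\ge8DL$. Consequently $\Lambda\le Q^{1+\delta}$ and
\[
\Lambda^L\le M\le(2Q)^{(1+\delta)L}\le Q^{(1+2\delta)L}.
\]
Set $\kappa=\delta\kappa_1/48$, so that $\kappa\sqrt{\log M}\le\delta k/24$. Given an instance of Lemma~\ref{lem:bounded}, run the supposed algorithm on $\calD_G$ with $K=3NL/k$. Its output $V$ has at most $\delta NL/8$ words.

In the YES case, $\OPT_K\le NL\Lambda^k\le\frac N8Q^{\delta+(1+\delta)k}\le\frac N8Q^{\delta L}$. By~\eqref{eq:exp}, $T(\calD_G,V)<\frac N8Q^{(1-2\delta)L}$. In the NO case, Proposition~\ref{prop:transfer}(c) applied to the $N/8$ deep nodes gives $T(\calD_G,V)\ge\frac N8Q^{(1-2\delta)L}$. The two cases are again distinguished.
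\end{proof}

\subsection{Bicriteria approximation algorithms}

From now on the alphabet is arbitrary. We assume $M\ge2$ and write $\lambda=\lceil\log M\rceil$.

The first stage parses the corpus. It maintains a partition of each document into \emph{blocks}. Each block has a nonnegative integer \emph{timer}. A block is \emph{awake} if its timer is $0$ and \emph{asleep} otherwise. A \emph{run} is a sequence of consecutive awake blocks in one document that all spell the same word.

\begin{algorithm}[Parse]\label{alg:parse}
Start with every letter as an awake block. Perform $5\lambda$ rounds, each with three steps.
\begin{enumerate}
\item \emph{Run step.} Merge each maximal run of $r\ge2$ blocks into one block with timer $\lfloor\log r\rfloor$.
\item \emph{Pair step.} Label each word spelled by an awake block as \emph{left} or \emph{right}. Choose the labels so that, over the whole corpus, at least a quarter of the adjacent pairs of awake blocks are left--right pairs. Merge each such pair into one awake block.
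\item \emph{Timer step.} Decrease every positive timer by one.
\end{enumerate}
A document is \emph{finished} if it is a single block at the end.
\end{algorithm}

After the run step, adjacent awake blocks spell different words. Random labels therefore make each adjacent awake pair left--right with probability $1/4$, and the method of conditional expectations finds suitable labels in polynomial time. Left--right pairs cannot overlap.

We record the merges of each finished document in a full binary tree whose leaves are its letters. A pair merge creates one node. A merge of $r$ blocks creates a subtree by splitting off the largest power of two below $r$ on the left, and recursing on both parts. This subtree has height $\lceil\log r\rceil$. If the $r$ blocks are numbered from $0$, every dyadic interval $[j2^g,(j+1)2^g)\subseteq[0,r)$ is one of its nodes. Let $F$ be the resulting forest, and let $w(\nu)$ be the word spelled by node $\nu$. Write $\mu\succeq\nu$ if $\mu$ is $\nu$ or an ancestor of $\nu$.

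The second stage selects the vocabulary. Its input is $F$, a price $c_w$ for each word, and a bound $\Gamma$.

\begin{algorithm}[Select]\label{alg:select}
Introduce a variable $z_\nu\ge0$ for each internal node $\nu$ of $F$, and a variable $x_w\ge0$ for each distinct word spelled by an internal node. Solve the linear program
\begin{equation}\label{eq:lp}
\min\sum_\nu z_\nu\quad\text{subject to}\quad \sum_wc_wx_w\le\Gamma,\qquad z_\nu+\sum_{\mu\succeq\nu}x_{w(\mu)}\ge1\quad\text{for all internal }\nu .
\end{equation}
Output $V=\{w:x_w\ge1/(14\lambda)\}$.
\end{algorithm}

The forest has fewer than $n$ internal nodes, so both stages run in deterministic polynomial time.

\subsection{Analysis}

\begin{theorem}[Polylogarithmic bicriteria guarantee]\label{thm:alg}
With $c_w=1$ and $\Gamma=25\lambda K$, Algorithms~\ref{alg:parse} and~\ref{alg:select} output a vocabulary $V\subseteq\calW$ satisfying
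\[
|V|\le350\,\lambda^2K\qquad\text{and}\qquad T(\calD,V)\le101\,\lambda\,\OPT_K .
\]
\end{theorem}

\begin{lemma}[Progress and height]\label{lem:progress}
The unfinished documents have total length at most $d$. Every root-to-leaf path of $F$ has at most $7\lambda$ internal nodes.
\end{lemma}

\begin{proof}
Let $\Phi$ be the number of boundaries between adjacent blocks within documents, plus $2^t-1$ for each block with timer $t$. Initially $\Phi<dM$. Merging a run of $r$ blocks removes $r-1$ boundaries and adds $2^{\lfloor\log r\rfloor}-1\le r-1$. So the run step does not increase $\Phi$.

After the run step, let $A$ count the boundaries between two awake blocks. Every other boundary touches a sleeping block, and hence
\[
\Phi\le A+\sum_{\text{sleeping blocks}}(2^t+1).
\]
The pair step removes at least $A/4$ boundaries. The timer step subtracts $2^{t-1}\ge(2^t+1)/4$ for each sleeping block. Each round therefore multiplies $\Phi$ by at most $3/4$. As $(3/4)^5<1/4$, the final value is at most $dM4^{-\lambda}\le d/M$. At most $d/M$ documents are unfinished, which proves the first claim.

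A root-to-leaf path meets at most $5\lambda$ pair merges. If it meets run merges of $r_1,r_2,\dots$ blocks, then $\prod_ir_i\le M$. These contribute at most $\sum_i\lceil\log r_i\rceil\le2\sum_i\log r_i\le2\lambda$ nodes.
\end{proof}

The next lemma replaces an arbitrary token by a few nodes of $F$, drawing on one small set of words for all its occurrences. The timers matter here because a long run at the end of a token needs many words, but then shields that end for equally many rounds.

\begin{lemma}[Tokens as unions of nodes]\label{lem:local}
For every word $y$ there is a set $S(y)$ of at most $25\lambda$ words, of total length at most $2|y|$, with the following property. Every occurrence of $y$ in a finished document is a disjoint union of at most $50\lambda$ nodes of $F$, each spelling a word of $S(y)$.
\end{lemma}

\begin{proof}
If $y$ has no such occurrence, take $S(y)=\emptyset$. Otherwise follow all these occurrences through Algorithm~\ref{alg:parse} at once. We maintain an interval of positions of $y$, the \emph{core}, which starts as all of $y$. The invariant is that the core is a union of current blocks in every occurrence, with the same boundaries and timers in all of them.

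Before each merging step, we detach \emph{pieces} from the ends of the core so that no merge crosses an end. The rules for the left end are as follows.
\begin{itemize}
\item Before the run step, if the first block of the core is awake, detach the longest initial run of the core. No run can then cross the left end.
\item Before the pair step, detach the first block if it is awake and labeled right. No pair can then cross the left end, because a right block never merges with its successor.
\item There is one exception. Suppose a run of $r\ge2$ blocks is detached in round $i$, and put $t=\lfloor\log r\rfloor$. In every occurrence it becomes part of a block that is adjacent to the core and has timer at least $t$. This block sleeps until at least the end of round $i+t-1$, so no merge crosses the left end during that time. We detach nothing more at this end until round $i+t$.
\end{itemize}
The right end is then treated symmetrically, and we stop if the core becomes empty. These decisions depend only on the core and the labels, and so do the merges inside the core. The invariant is therefore preserved. After the last round the document is one block. If the core is still nonempty, it is that block, and we make it the final piece.

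We have partitioned $y$ into pieces, in the same way in every occurrence. Each piece consists of $r\ge1$ blocks spelling some word $a$. Give it weight $1+\lfloor\log r\rfloor$. At one end, a piece with $r\ge2$ has weight $1+t\le2t$ and is the only piece detached there during $t$ consecutive rounds. Only the last such period can extend beyond round $5\lambda$, and it does so by less than $\lambda$ rounds. Every other round contributes at most two pieces, each of weight one. Each end thus contributes weight at most $12\lambda$, and the total weight is at most $24\lambda+1\le25\lambda$.

For each piece, put into $S(y)$ the words $a^{2^g}$ with $0\le g\le\lfloor\log r\rfloor$. Their number is at most the weight of the piece, and their total length is less than $2r|a|$. This gives both bounds on $S(y)$.

A piece with $r=1$ is a node of $F$. A piece with $r\ge2$ consists of consecutive blocks of a merged run. Any interval of $r$ integers is a disjoint union of dyadic intervals, with at most two of each length $2^g\le r$. So the piece is a disjoint union of nodes that spell words of $S(y)$, and their number is at most twice its weight.
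\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $V^*$ be a vocabulary with $\sum_{y\in V^*}\sum_{w\in S(y)}c_w\le\Gamma$. Then the output of Algorithm~\ref{alg:select} satisfies
\[
\sum_{w\in V}c_w\le14\lambda\Gamma\qquad\text{and}\qquad T(\calD,V)\le101\lambda\,T(\calD,V^*).
\]
\end{lemma}

\begin{proof}
The first bound follows from the threshold and the budget constraint. For the second, let $d'$ be the number of finished documents and put $T^*=T(\calD,V^*)$.

Segment the finished documents optimally over $V^*\cup\Sigma$, and split every token from $V^*$ by Lemma~\ref{lem:local}. This partitions them into $m\le50\lambda T^*$ nodes of $F$. The trees are full binary trees, so these nodes have exactly $m-d'$ proper ancestors. Set $z_\nu=1$ on those ancestors, set $x_w=1$ for $w\in\bigcup_{y\in V^*}S(y)$, and set all other variables to zero. Every internal node is either one of those ancestors or lies within one of the $m$ nodes, so this solution is feasible. The optimum of~\eqref{eq:lp} is thus at most $50\lambda T^*-d'$.

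Now let $(x,z)$ be the solution computed by the algorithm. Descend from each root, stopping at leaves and at nodes that spell a word of $V$. Suppose the descent splits $\nu$. Then no $\mu\succeq\nu$ spells a word of $V$. By Lemma~\ref{lem:progress}, $\sum_{\mu\succeq\nu}x_{w(\mu)}\le7\lambda/(14\lambda)=1/2$, so $z_\nu\ge1/2$. The finished documents therefore receive at most
\[
d'+2\sum_\nu z_\nu\le100\lambda T^*
\]
tokens. Writing the unfinished documents letter by letter adds at most $d\le T^*$ tokens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $V^*$ be optimal for budget $K$. Lemma~\ref{lem:local} gives $\sum_{y\in V^*}|S(y)|\le25\lambda K$. Apply Lemma~\ref{lem:round}.
\end{proof}

\subsection{Storage budget}

Splitting a token by Lemma~\ref{lem:local} at most doubles its storage cost. This saves a logarithm.

\begin{theorem}\label{thm:storage}
With $c_w=|w|$ and $\Gamma=2B$, Algorithms~\ref{alg:parse} and~\ref{alg:select} output a vocabulary $V\subseteq\calW$ satisfying
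\[
c(V)\le28\,\lambda B\qquad\text{and}\qquad T(\calD,V)\le101\,\lambda\,\OPT^{\rm st}_B .
\]
\end{theorem}

\begin{proof}
Let $V^*$ be optimal for storage budget $B$. By Lemma~\ref{lem:local}, the sets $S(y)$ with $y\in V^*$ have total length at most $2c(V^*)\le2B$. Apply Lemma~\ref{lem:round}.
\end{proof}

\paragraph{AI disclosure.} This paper was written by an AI model. Its proofs have not been refereed or machine-checked.

\appendix

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

Apply Theorem~\ref{thm:dvd} with $\zeta=\min\{1/k,2^{-L-1}\}$, and assume $N\ge L^2$.

In the YES case, let $Y_0$ be the deleted set and put $Y=Y_0\times[L]$. A path of $G$ that avoids $Y$ projects to a walk in $H-Y_0$. This walk is a path because $H$ is acyclic, so it has fewer than $k$ vertices.

In the NO case, let $|Z|\le\delta NL/2$, and define $I(v)=\{i\in[L]:(v,i)\notin Z\}$. At least $N/2$ vertices have $|I(v)|\ge(1-\delta)L$. There are only $2^L$ subsets of $[L]$, so at least $2^{-L-1}N\ge\zeta N$ of these vertices share the same set $I=\{i_1>\dots>i_r\}$. Among them there is a path $v_1,\dots,v_r$, since $N^{1-\zeta}\ge L\ge r$. Then $(v_1,i_1),\dots,(v_r,i_r)$ is a path of $G$ that avoids $Z$, and $r\ge(1-\delta)L$. \qed

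\section{Proof of Proposition~\ref{prop:transfer}}\label{app:transfer}

\emph{Parts (a) and (b).} Let $V$ consist of the words $s_y$, $y\in Y$, of length at least two. We prove $\Tok(s_x,V)\le\Lambda^h$ by induction on $h=h_Y(x)$. If $h=0$, then $x\in Y$ and one token suffices. Otherwise every out-neighbor of $x$ has depth at most $h-1$, and the definition of $s_x$ gives
\[
\Tok(s_x,V)\le1+DLQ(\Lambda^{h-1}+1)\le\Lambda^h .
\]
Taking $Y=\emptyset$ proves (a).

Let $\hat V$ consist of the encodings of the words $s_y$, $y\in Y$, together with those words $0^{2^j}$, $1\le j\le\log\hat M$, that occur in the corpus. Each token of the segmentation above becomes at most $\ell$ binary tokens. The padding takes at most $\log\hat M+1$ more, by the binary expansion of its length.

\emph{Part (c) for $\calD_G$.} The definition of $s_x$ describes a derivation tree. Its root is labeled $x$ and has $Q$ subtrees for each out-neighbor of $x$. A tree vertex labeled $y$ writes the letter $\#_y$ before, between and after the words of its children.

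Consider an occurrence of a nonempty word $w$ in a document. Let $\nu$ be the lowest common ancestor of the tree vertices that write its letters. Then $\nu$ itself writes one of these letters. Otherwise the occurrence would meet two child subtrees of $\nu$, and would contain a letter that $\nu$ writes between them. The letters not written by $\nu$ come from its proper descendants, whose labels lie in strictly lower layers. So the label of $\nu$ is the unique node of highest layer whose letter appears in $w$. It depends only on $w$ and not on the occurrence. Call it the \emph{owner} of $w$.

Let $Z$ be the set of owners of the words of $V$, so $|Z|\le|V|$. There is nothing to prove for $x\in Z$. Otherwise let $x=x_1,\dots,x_h$ be a path avoiding $Z$, with $h=h_Z(x)$. The tree of $s_x$ has $Q^{h-1}$ vertices whose path from the root is labeled $x_1,\dots,x_h$. Mark one letter written by each of them. If an occurrence of $w\in V$ contained a marked letter, the owner of $w$ would be one of $x_1,\dots,x_h$. This is impossible. So every marked letter is a token by itself, and $\Tok(s_x,V)\ge Q^{h-1}$.

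\emph{Part (c) for $\hat\calD_G$.} In a binary document, $11$ occurs exactly at the beginnings of codewords. Hence the codewords lying wholly inside an occurrence of a token $w$ are exactly the length-$\ell$ substrings of $w$ that begin with $11$. They decode to a word that depends only on $w$, and that occurs at the corresponding place in $s_x$. If this word is nonempty, let its owner be the owner of $w$.

Define $Z$ and mark letters as before. No token occurrence contains the whole codeword of a marked letter. Each of the $Q^{h-1}$ disjoint marked codewords therefore has a token boundary strictly inside it, and $\Tok(\hat s_x,V)\ge Q^{h-1}$. \qed

\section{Proof of Lemma~\ref{lem:bounded}}\label{app:bounded}

We use three known results.

\textbf{Fact 1} (\cite{UG}, in the equivalent form of Khot and Regev~\cite{KR}). For every $\eta>0$ there is $R$ for which the following problem is NP-hard. The input is a bipartite multigraph with sides $U$ and $W$, in which all vertices of $U$ have the same degree, and a permutation $\pi_e$ of $[R]$ for each edge. A labeling $\sigma:U\cup W\to[R]$ satisfies $e=(u,w)$ if $\pi_e(\sigma(u))=\sigma(w)$. In the YES case, some labeling satisfies every edge incident to a set $U'\subseteq U$ with $|U'|\ge(1-\eta)|U|$. In the NO case, no labeling satisfies more than an $\eta$ fraction of the edges.

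For a finite set $\Omega$ with the uniform measure and $f:\Omega^R\to[0,1]$, let $\Inf_j^{\le m}(f)$ be the usual degree-$m$ influence of coordinate $j$. It lies in $[0,1]$, is convex in $f$, and satisfies $\sum_j\Inf_j^{\le m}(f)\le m$.

\textbf{Fact 2} (\cite[Theorem~3.1]{DMR}). Let $P$ be a symmetric Markov operator on $\Omega$, and let $\rho<1$ be the largest absolute value of its nontrivial eigenvalues. For every $\gamma>0$ there are $m$ and $\tau>0$, independent of $R$, with the following property. If $f,g:\Omega^R\to[0,1]$ satisfy $\min\{\Inf_j^{\le m}(f),\Inf_j^{\le m}(g)\}<\tau$ for all $j$, then
\[
\langle f,P^{\otimes R}g\rangle\ge\Pr[X\le t_f,\ X'\ge-t_g]-\gamma .
\]
Here $X,X'$ are standard Gaussians with correlation $\rho$, and $t_f,t_g$ are defined by $\Pr[X\le t_f]=\E f$ and $\Pr[X\le t_g]=\E g$.

\textbf{Fact 3} (\cite{BSS}). Given a weighted undirected graph with $N$ vertices and $\theta\in(0,1)$, one can find in deterministic polynomial time a reweighted subgraph with $O(N/\theta^2)$ edges that preserves the weight of every cut within a factor $1\pm\theta$.

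\paragraph{Parameters.}
Let $\Omega=\mathbb Z_k\cup\{*\}$, with $*+1=*$, and let $\rho=k/(k+1)$. The chain $P$ keeps a state of $\mathbb Z_k$ with probability $\rho$ and otherwise moves it to $*$. From $*$ it moves to a uniform element of $\Omega$. This chain is symmetric. It multiplies mean-zero functions that vanish at $*$ by $\rho$, and it maps the indicator of $*$ to a constant. Its nontrivial eigenvalues are thus $\rho$ and $0$.

If $\E f,\E g\ge1/4$, then $t_f,t_g\ge-0.7$. Write $X'=\rho X+\sqrt{1-\rho^2}\,X''$, with $X''$ an independent standard Gaussian. The event in Fact~2 contains the event that $X\in[-1,-0.7]$ and $X''\ge2\sqrt{k+1}$. Its probability is therefore at least $2\gamma$, where $\gamma=2^{-C_0k}$ for an absolute integer constant $C_0$. Take $m$ and $\tau$ from Fact~2 for this $\gamma$, and put
\[
\xi=\frac1{4L^3},\qquad\theta=\frac{\gamma\xi}2,\qquad\eta=\min\Bigl\{\frac1k,\frac{\xi\tau^2}{8m}\Bigr\}.
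\]

\paragraph{Construction.}
Take an instance of Fact~1. The vertex set of $H$ is $U\times\Omega^R$, of size $N$. For an edge $e=(u,w)$ and $x\in\Omega^R$, write $[e,x]$ for the vertex $(u,x\circ\pi_e)$. Throughout, a random $w\in W$ is drawn with probability proportional to its degree.

Sample an arc as follows. Choose $w$, two independent uniform edges $e,e'$ at $w$, and a uniform $x\in\Omega^R$. Obtain $y$ by applying $P$ to each coordinate of $x$ independently. The arc is
\[
[e,x]\to[e',y+1],
\]
where $1$ is added in every coordinate. Let $p(A,A')$ be the probability that this arc goes from $A$ to $A'$. Its tail is uniformly distributed.

We keep only a few of these arcs. Regard $p$ as a weighted bipartite graph between two copies of the vertex set, and apply Fact~3 with accuracy $\theta/3$ to obtain weights $p'$. For $A$ in the first copy and $A'$ in the second,
\[
2p(A,A')=\cut(A)+\cut(A')-\cut(A\cup A').
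\]
The same identity holds for $p'$, and every cut of $p$ has weight at most $1$. Hence $|p(A,A')-p'(A,A')|\le\theta/2$. In the support of $p'$, all but at most $\theta N/2$ vertices have out-degree at most some $D=O(\theta^{-3})$. Discard the outgoing arcs of the exceptional vertices, and let $H$ consist of the remaining arcs. Loops are allowed. Then $D\le2^{Ck}$ with $C$ depending only on $\delta$, and
\begin{equation}\label{eq:sparse}
p(A,A')\le\theta\qquad\text{whenever $H$ has no arc from $A$ to $A'$.}
\end{equation}

\paragraph{The YES case.}
Let $Y_0$ consist of the vertices $(u,x)$ with $u\notin U'$ or $x_{\sigma(u)}\in\{0,*\}$. Then $|Y_0|\le(\eta+2/(k+1))N\le3N/k$. Along each arc of $H-Y_0$, the value $x_{\sigma(u)}$ increases by one in $\mathbb Z_k$, and it never equals $0$. So every walk in $H-Y_0$ has fewer than $k$ vertices. Take $Y=Y_0\times[L]$.

\paragraph{The NO case.}
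For a vertex set $A$, let $A_w(x)$ be the probability that $[e,x]\in A$ for a uniform edge $e$ at $w$. Put $\mu_w(A)=\E_xA_w(x)$. Each $\mu_w$ is a probability measure on the vertices, and $\E_w\mu_w(A)=|A|/N$. We claim that if $H$ has no arc from $A$ to $A'$, then
\begin{equation}\label{eq:local}
\Pr_w\bigl[\mu_w(A)\ge\tfrac14\text{ and }\mu_w(A')\ge\tfrac14\bigr]\le\xi .
\end{equation}

Call $w$ \emph{influential} if $\Inf^{\le m}_j(A_w)\ge\tau$ for some $j$, and in that case label $w$ with such a $j$. By convexity, for at least a $\tau/2$ fraction of the edges $e=(u,w)$ at $w$, coordinate $\pi_e^{-1}(j)$ has degree-$m$ influence at least $\tau/2$ on the function $\mathbf 1_A(u,\cdot)$. Each $u$ has at most $2m/\tau$ coordinates of such influence. Label it with a random one, or arbitrarily if there is none. The expected fraction of satisfied edges is at least $\Pr[w\text{ is influential}]\cdot\tau^2/(4m)$. It is also at most $\eta$, so $w$ is influential with probability at most $\xi/2$.

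Next, $p(A,A')=\E_w\langle A_w,P^{\otimes R}g_w\rangle$, where $g_w(y)=A'_w(y+1)$ has mean $\mu_w(A')$. If $w$ is not influential and both measures are at least $1/4$, Fact~2 shows that the inner product is at least $\gamma$. By~\eqref{eq:sparse}, such $w$ have probability at most $\theta/\gamma=\xi/2$. This proves~\eqref{eq:local}.

Now let $Z$ be a set of at most $\delta NL/8$ nodes of $G$. For $i,j\in[L]$, define
\[
Z_i=\{v:(v,i)\in Z\},\qquad A_{i,j}=\{v:1\le h_Z(v,i)\le j\},\qquad A'_{i,j}=\{v:h_Z(v,i)\ge j\}.
\]
If $i<i'$, then $H$ has no arc from $A_{i',j}$ to $A'_{i,j}$, since such an arc would give its tail depth at least $j+1$ in layer $i'$. Apply~\eqref{eq:local} to all these pairs, of which there are fewer than $L^3$. With probability at least $3/4$, a random $w$ satisfies
\begin{equation}\label{eq:step}
\mu_w(A'_{i,j})\ge\tfrac14\ \Longrightarrow\ \mu_w(A_{i',j})<\tfrac14\qquad\text{for all }i<i'\text{ and all }j .
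\end{equation}
Call layer $i$ \emph{light} for $w$ if $\mu_w(Z_i)\le1/4$. The expected number of layers that are not light is at most $4|Z|/N\le\delta L/2$. By Markov's inequality and a union bound, with probability at least $1/4$ a random $w$ satisfies~\eqref{eq:step} and has light layers $i_1<\dots<i_r$ with $r\ge(1-\delta)L$.

Fix such a $w$. We show by induction that $\mu_w(A'_{i_j,j})\ge1/2$ for all $j\le r$. For $j=1$, this set is the complement of $Z_{i_1}$. For the inductive step, the complement of $A'_{i_{j+1},j+1}$ is $Z_{i_{j+1}}\cup A_{i_{j+1},j}$. By lightness and~\eqref{eq:step}, its measure is less than $1/2$.

Let $S$ be the set of vertices $v$ with $h_Z(v,i)\ge(1-\delta)L$ for some $i$. We have shown that $\mu_w(S)\ge1/2$ with probability at least $1/4$. Hence $|S|\ge N/8$. \qed

\section*{Index of Notation}
\addcontentsline{toc}{section}{Index of Notation}

\begin{tabular}{@{}ll@{}}
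$\calD,\ d,\ n,\ M$ & corpus, number of documents, total length, maximum document length\\
$V,\ T(\calD,V),\ c(V)$ & vocabulary, its token count, its storage cost\\
$K,\ B,\ \alpha,\ \beta$ & cardinality budget, storage budget, budget factor, token factor\\
$H,\ N,\ D$ & source digraph, its number of vertices, its out-degree bound\\
$G,\ L,\ h_Z(x)$ & layered graph, number of layers, depth of $x$ after deleting $Z$\\
$Q,\ \Lambda,\ \ell$ & repetition count, growth factor $3DLQ$, codeword length\\
$s_x,\ \hat s_x$ & document of node $x$, its padded binary encoding\\
$\lambda,\ F,\ w(\nu)$ & $\lceil\log M\rceil$, parse forest, word spelled by node $\nu$\\
$S(y)$ & words that replace the token $y$ in Lemma~\ref{lem:local}
\end{tabular}

\end{document}
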